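# Sinaĭ's condition in terms of the Lévy triplet, and a converse to Rogozin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinaĭ's condition says that the Laplace exponent of the ladder height of a random walk or Lévy process varies regularly. It is equivalent to the spatial arcsine law. We give necessary and sufficient conditions for it in terms of the step distribution or the Lévy triplet. They hold for every index β ∈ [0,1], at zero and at infinity, with no assumption on the process. For 0 < β < 1 the criterion is linear in the triplet. We also prove that Sinaĭ's condition with β > 0 and Spitzer's condition together force attraction to a strictly stable law.

## 1. Introduction

### 1.1 The problem

Let $X$ be a real Lévy process, not identically zero, with $\mathbf E e^{iuX_t}=e^{-t\Psi(u)}$. Let $\varphi$ and $\hat\varphi$ be the Laplace exponents of its ascending and descending ladder height subordinators, normalised so that
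$$\Psi(u)=\varphi(-iu)\hat\varphi(iu).\tag{1}$$
All limits in $x$ and $t$ are taken in one of two regimes, fixed throughout: *large scale* ($x,t\to\infty$) or *small scale* ($x,t\to0$). Sinaĭ's and Spitzer's conditions are
$$\mathrm{Si}(\beta):\ \ \frac{\varphi(\lambda/x)}{\varphi(1/x)}\to\lambda^\beta\ \text{ for all }\lambda>0,\qquad\quad \mathrm{Sp}(\rho):\ \ \frac1t\int_0^t\mathbf P(X_s>0)\,ds\to\rho .$$
They govern the arcsine laws in space and in time. If $O_x$ is the overshoot over the level $x$, then $\mathrm{Si}(\beta)$ says that $O_x/x$ converges in distribution to the Dynkin–Lamperti law of index $\beta$. This law is $\delta_0$ for $\beta=1$ and $\delta_\infty$ for $\beta=0$.

A random walk $S_n$ with step $\xi$ is included by running it at the times of a unit Poisson process and working at large scale. Let $\tau$ and $Z$ be its first strict ascending ladder epoch and height, with $Z=\infty$ if $\tau=\infty$. For $\beta<1$, $\mathrm{Si}(\beta)$ says that $\mathbf P(Z>x)$ varies regularly with index $-\beta$. The condition $\mathrm{Si}(1)$ says that $Z$ is relatively stable.

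The problem is to decide from the step distribution, or from the triplet, whether $\mathrm{Si}(\beta)$ holds.

### 1.2 Previous results

Greenwood, Omey and Teugels [8] for walks, and Rivero [13] for Lévy processes, showed that $\mathrm{Si}(\beta)$ is equivalent to
$$\int_0^\infty \mathbf P(x<X_t\le\lambda x)\,\frac{dt}t\to\beta\log\lambda\qquad(\lambda>1).$$
This involves all the marginal laws, and Rivero points out that a criterion in terms of the characteristics is wanted. The best results of that kind known to me are the following.

* Attraction without centring to a strictly stable law with index $\alpha$ and positivity parameter $\rho$ implies $\mathrm{Si}(\alpha\rho)$ and $\mathrm{Sp}(\rho)$. This is due to Rogozin [14], after Sinaĭ [17]; see [13] for Lévy processes.
* Rivero [13], following Veraverbeke and Grübel, gave criteria when the descending ladder height has finite mean or is killed (large scale), or has a drift or a finite Lévy measure (small scale).
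* For $\beta=1$, Uchiyama [19] gave sufficient conditions for centred lattice walks. Exact tests concern the stronger properties of finite mean and creeping [2, 5, 21]. For $\beta=0$, Uchiyama [18] gave a criterion within stable domains of attraction.
* In the converse direction, a walk is attracted to a stable law if the *pair* $(\tau,Z)$ lies in a bivariate domain of attraction (Doney and Greenwood [4], Doney [3]). For centred lattice walks whose right tail is negligible on average, Spitzer's condition is equivalent to regular variation of the descending renewal function [19, Theorem 8].

### 1.3 New results

Put $\chi(y)=\max(-1,\min(y,1))$, and let $(a,\sigma^2,\Pi)$ be the triplet of $X$ relative to $\chi$. For bounded $f$ that is $C^2$ near $0$, set
$$Lf=af'(0)+\tfrac12\sigma^2f''(0)+\int\big(f(y)-f(0)-f'(0)\chi(y)\big)\Pi(dy),\qquad L_xf=L[f(\cdot/x)].\tag{2}$$
For a walk, $L_xf=\mathbf Ef(\xi/x)-f(0)$. Write $\overline\Pi_+(x)=\Pi(x,\infty)$ and $\overline\Pi_-(x)=\Pi(-\infty,-x)$. Define
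$$A(x)=xL_x\chi=a+\int_1^x(\overline\Pi_+-\overline\Pi_-)\,dy,\qquad U(x)=\sigma^2+\int(y^2\wedge x^2)\,\Pi(dy),$$
and Pruitt's function [12]
$$h(x)=|A(x)|/x+U(x)/x^2 .$$
Note that $\overline\Pi_++\overline\Pi_-\le h$. We write $r_+=\max(r,0)$ and $r_-=\max(-r,0)$.

**Theorem 1.** *The following hold for every $X$, in either regime.*

**(a)** *Let $0<\beta<1$ and $f_s(y)=(s-y)_+^\beta-(1-y)_+^\beta$. Then $\mathrm{Si}(\beta)$ holds if and only if*
$$L_xf_s=o\big(\overline\Pi_+(x)\big)\quad\text{for every }s>0.$$
*One may equivalently write $o(h(x))$ here, and the condition implies $\overline\Pi_+\asymp h$.*

**(b)** *$\mathrm{Si}(1)$ holds if and only if*
$$\overline\Pi_+(x)+A(x)_-/x=o(h(x)).$$

**(c)** *Let $b(y)=y(1+y)\mathbf 1_{\{|y|\le1\}}$. Then $\mathrm{Si}(0)$ holds if and only if*
$$\Pi(x,2x]+(L_xb)_+=o(h(x)).$$

Thus the ladder height of a walk has a regularly varying tail of index $-\beta\in(-1,0)$ exactly when
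$$\mathbf E\big[(s-\xi/x)_+^\beta-(1-\xi/x)_+^\beta\big]=s^\beta-1+o\big(\mathbf P(\xi>x)\big)\quad\text{for every }s>0 .$$
Parts (b) and (c) determine when $O_x/x\to0$ and when $O_x/x\to\infty$ in probability.

In the next theorem a non-zero constant counts as strictly $1$-stable.

**Theorem 2.** *Suppose that $\mathrm{Si}(\beta)$ holds with $0<\beta\le1$. The following are equivalent.*

1. *$\mathrm{Sp}(\rho)$ holds for some $\rho\in[0,1]$.*
2. *$-X$ satisfies $\mathrm{Si}(\hat\beta)$ for some $\hat\beta\in[0,1]$.*
3. *For some positive function $N$, $X_t/N(t)$ converges in law to a non-zero strictly stable variable.*

*The limit then has index $\alpha=\beta+\hat\beta$ and positivity parameter $\rho=\beta/\alpha$. If $\beta<1$, these statements are also equivalent to regular variation of $\overline\Pi_+$.*

So the bivariate hypothesis of [3, 4] can be replaced by its two marginals.

**Corollary 3.** *Let $\rho,\beta\in(0,1)$. The tails of $\tau$ and $Z$ vary regularly with indices $-\rho$ and $-\beta$ if and only if the walk is attracted, without centring, to a strictly stable law with index $\beta/\rho$ and positivity parameter $\rho$.*

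Each of the assumptions on the descending ladder height in [13] implies $\mathrm{Si}(0)$ or $\mathrm{Si}(1)$ for $-X$. By Theorem 2, for $\beta>0$ those criteria detect only processes in stable domains of attraction. The full class is much larger, as the following explicit form of Theorem 1(a) shows.

**Corollary 4.** *Let $0<\beta<1$. Consider a walk with $\overline\Pi_+>0$ and*
$$C^{-1}r^{-a_2}\le\overline\Pi_+(rx)/\overline\Pi_+(x)\le Cr^{-a_1}\qquad(r,x\ge1).$$
*Assume either that $\beta<a_1\le a_2<1$, or that $1<a_1\le a_2<1+\beta$ and $\mathbf E\xi=0$. Then $\mathrm{Si}(\beta)$ holds if and only if*
$$\mathbf P(\xi>x)\sim\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{r^\beta}{1+r}\,\mathbf P(\xi<-rx)\,dr.\tag{3}$$

For example, take $\beta<\alpha<1$ and give the negative half-line only the masses $\mathbf P(\xi=-2^n)=c2^{-\alpha n}$, $n\ge0$, with $c$ small. Define the right tail for large $x$ by equality in (3). Then $Z$ is attracted to the $\beta$-stable law. However, $\mathbf P(|\xi|>x)\asymp x^{-\alpha}$ has jumps of fixed relative size, so $\xi$ lies in no domain of attraction. By Theorem 2, Spitzer's condition fails for this walk.

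**Method.** We study all subsequential scaling limits of $X$. The condition $\mathrm{Si}(\beta)$ turns out to say that each limit has ascending factor exactly $z^\beta$, and this is a linear constraint. Part (a) is suggested by Silverstein's theorem that the ladder renewal function is harmonic on the half-line [16]. One difficulty is that (1) need not survive the limit when both factors lose mass to infinity. Lemma 6 isolates the resulting defect.

## 2. Preliminaries

A Bernstein function has the form
$$p(z)=k_p+d_pz+\int_{(0,\infty)}(1-e^{-zy})\,\nu_p(dy),\qquad \Re z\ge0.$$
It satisfies
$$|p(z)|\le C(1+|z|)p(1),\qquad \Re p(z)\ge p(\Re z),\qquad 0\le\lambda p'(\lambda)\le p(\lambda)\ \ (\lambda>0),$$
with $C$ absolute. If $p\not\equiv0$ and $\Re z>0$, then $|\arg p(z)|\le|\arg z|$ [15, Chapter 3].

We use the following standard facts.

* The factorisation (1) into Bernstein functions also holds for killed Lévy processes [1, Chapter VI].
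* Let $\nu=\nu_\varphi$. Let $\hat V$ be the measure with Laplace transform $1/\hat\varphi$, and write $\hat V(x)=\hat V[0,x]$. Then $\hat V[w,w+x]\le\hat V(x)\le e/\hat\varphi(1/x)$. Vigon's identity ([21]; [7, XII.3] for walks) states that
$$\nu(B)=\int_{[0,\infty)}\Pi(B+w)\,\hat V(dw),\qquad B\subset(0,\infty).\tag{4}$$
* Two functions holomorphic on $\Re z>0$ and continuous on $\Re z\ge0$ coincide if they agree on the imaginary axis. We call this *boundary uniqueness*.

Part of the next lemma is in Grzywny [9], where the two-sided bound is obtained under a scaling assumption.

**Lemma 5.** *With absolute constants,*
$$h(x)\asymp\sup_{|u|\le1/x}|\Psi(u)|\asymp\varphi(1/x)\hat\varphi(1/x).$$
*The second comparison holds for every product $p(-iu)q(iu)$ of non-zero Bernstein functions.*

*Proof.* By scaling, take $x=1$. The Lévy–Khintchine formula gives $|\Psi(u)+iuA(1)|\le CU(1)$ for $|u|\le1$, and $\int_0^1\Re\Psi(u)\,du\ge U(1)/C$. This proves the first comparison.

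Let $S=\sup_{|u|\le1}|p(-iu)q(iu)|$. Clearly $S\le Cp(1)q(1)$. For the reverse bound let $\varpi(du)=du/(\pi(1+u^2))$. For $\varepsilon>0$, the function $p(\varepsilon+z)^{-1/2}$ is bounded and holomorphic on the right half-plane, with argument in $[-\pi/4,\pi/4]$. Poisson's formula for its real part and Fatou's lemma give
$$\int|p(iu)|^{-1/2}\,\varpi(du)\le\sqrt2\,p(1)^{-1/2}.$$
The same holds for $q$. Since $\varpi[-1,1]=\frac12$, the Cauchy–Schwarz inequality yields $\frac12S^{-1/4}\le\sqrt2\,(p(1)q(1))^{-1/4}$. ∎

In particular $h(rx)\asymp h(x)$ for each fixed $r>0$, and
$$h(y)\le Ch(x)\quad(y\ge x),\qquad \hat V(x)h(x)\le C\varphi(1/x).\tag{5}$$

**Fourier notation.** Let $\mathcal W$ be the class of functions $g(y)=\int\tilde g(u)e^{iuy}du$ with $\int(1+u^2)|\tilde g(u)|\,du<\infty$. Write $\langle m,g\rangle=\int m(u)\tilde g(u)\,du$. We say that $m$ is *null on* an open set $D$ if $\langle m,g\rangle=0$ for all $g\in C_c^\infty(D)$. By Fubini's theorem,
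$$\langle p(-iu),g\rangle=k_pg(0)-d_pg'(0)+\int(g(0)-g(y))\,\nu_p(dy),\qquad g\in\mathcal W.\tag{6}$$
For $p(iu)$, replace $g$ by $g(-\,\cdot)$. In particular $p(iu)$ is null on $(0,\infty)$.

For $g\in C_c^\infty(\mathbb R)$ put $I_0g=g$, and for $0<\gamma<1$ put
$$I_\gamma g(y)=\frac1{\Gamma(\gamma)}\int_0^\infty g(y+z)z^{\gamma-1}dz=\int(-iu)^{-\gamma}\tilde g(u)e^{iuy}du .$$
Then $I_\gamma g\in\mathcal W$. For a finite measure $\mu$ we write $\mathcal F\mu(u)=\int e^{iuy}\mu(dy)$.

## 3. Scaling limits and their factors

Let $x_n$ tend to $\infty$ or to $0$, according to the regime. We have
$$L_xf=\frac{A(x)}xf'(0)+\int\frac{f-f(0)-f'(0)\chi}{\chi^2}\,dM_x,\qquad M_x(dy)=\frac{\sigma^2}{x^2}\delta_0(dy)+\chi(y)^2\,\Pi(x\,dy),$$
where the integrand equals $f''(0)/2$ at $0$. The measure $M_x$ has mass $U(x)/x^2$. So along a subsequence $A(x_n)/(x_nh(x_n))\to a_*$, and $M_{x_n}/h(x_n)$ converges weakly on the compact line $[-\infty,\infty]$.

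Write the limit measure as $\sigma_*^2\delta_0+\chi^2\Pi_*$. The measure $\Pi_*$ may charge $\pm\infty$, and
$$|a_*|+\sigma_*^2+\int\chi^2d\Pi_*=1.\tag{7}$$
Define $L_*$ by (2) with the triplet $(a_*,\sigma_*^2,\Pi_*)$. Then
$$L_{x_n}f/h(x_n)\to L_*f\tag{8}$$
for every bounded $f$ on $[-\infty,\infty]$ that is $C^2$ near $0$ and continuous $\Pi_*$-almost everywhere.

The function
$$\psi(u)=-ia_*u+\tfrac12\sigma_*^2u^2+\int\big(1-e^{iuy}\mathbf 1_{\mathbb R}(y)+iu\chi(y)\big)\Pi_*(dy)$$
is the exponent of a Lévy process $Y$ killed at rate $k=\psi(0)=\Pi_*\{-\infty,\infty\}$. By Fubini's theorem, $L_*g=-\langle\psi,g\rangle$ for $g\in\mathcal W$. If $k=0$, the convergence of measures is weak convergence on $\mathbb R$, and therefore
$$X_{t/h(x_n)}/x_n\to Y_t\quad\text{in law, for every }t>0.\tag{9}$$

**Lemma 6.** *Along a further subsequence, the functions $p_n(\lambda)=\varphi(\lambda/x_n)/\varphi(1/x_n)$ and $q_n(\lambda)=\hat\varphi(\lambda/x_n)/\hat\varphi(1/x_n)$ converge on $(0,\infty)$ to Bernstein functions $p$ and $q$, and*
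$$\psi(u)=c\,\big(p(-iu)q(iu)+\mathcal F\mu(u)\big).\tag{10}$$
*Here $c\in(0,\infty)$, and $\mu$ is a positive measure of mass at most $p(0)q(0)$. Moreover $\mu=0$ if $k=0$, or if*
$$\sup_{y\ge x}\nu(y,y+x]=o(\varphi(1/x)).\tag{11}$$

*Proof.* Write
$$p_n(z)=\int_{[0,\infty]}\frac{1-e^{-zy}}{1-e^{-y}}\,\kappa_n(dy),$$
where the kernel is $z$ at $y=0$ and $1$ at $y=\infty$. Since $p_n(1)=1$, each $\kappa_n$ is a probability measure. Along a subsequence $\kappa_n\to\kappa$ weakly on $[0,\infty]$. The limit defines $p$, with $p(0)=\kappa\{\infty\}$.

Choose $R_n\to\infty$ so slowly that $\kappa_n(R_n,\infty]\to\kappa\{\infty\}$. The restriction of $\kappa_n$ to $[0,R_n]$ then converges weakly on $[0,\infty)$. Let $\alpha_n$ be the restriction of $\nu_{p_n}$ to $(R_n,\infty)$. It follows that
$$p_n(-iu)=P_n(u)-\mathcal F\alpha_n(u),\qquad P_n(u)\to p(-iu),\qquad |P_n(u)|\le C(1+|u|),$$
and that $\limsup\alpha_n(\mathbb R)\le p(0)$. In the same way $q_n(iu)=Q_n(u)-\mathcal F\alpha_n'(u)$, where $Q_n(u)\to q(iu)$, the measures $\alpha'_n$ escape to $-\infty$, and $\limsup\alpha'_n(\mathbb R)\le q(0)$.

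Pass to a subsequence along which $\alpha_n*\alpha_n'\to\mu$ vaguely. By Lemma 5 we may also assume that $c_n=\varphi(1/x_n)\hat\varphi(1/x_n)/h(x_n)\to c\in(0,\infty)$. By (1),
$$\Psi(u/x_n)/h(x_n)=c_n(P_n-\mathcal F\alpha_n)(Q_n-\mathcal F\alpha_n').$$

Pair this identity with a Schwartz function $g$. By (8), the left side tends to $\langle\psi,g\rangle$. On the right, $P_n\tilde g$, $Q_n\tilde g$ and $P_nQ_n\tilde g$ converge in $L^1$. The functions $\mathcal F\alpha_n$, $\mathcal F\alpha'_n$ and their product converge weak-$*$ in $L^\infty$ to $0$, $0$ and $\mathcal F\mu$. This proves (10), both sides being continuous.

At $u=0$, (10) gives $c\mu(\mathbb R)\le k$, so $k=0$ implies $\mu=0$. Under (11), $\sup_y\alpha_n(y,y+1]\to0$. The same then holds for $\alpha_n*\alpha_n'$, so again $\mu=0$. ∎

Call a sequence *good* if all the convergences of this section hold along it. Every sequence has a good subsequence. Hence a limit relation holds as soon as it holds along every good sequence. In particular,

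> $\mathrm{Si}(\beta)$ holds if and only if $p(z)=z^\beta$ for every good sequence.

If $\mathrm{Si}(\beta)$ holds with $\beta>0$, then $p(0)=0$. So along every good sequence
$$k=0,\qquad\psi(u)=c(-iu)^\beta q(iu).\tag{12}$$

The next lemma identifies a Wiener–Hopf factor from linear information. Reducing to a distribution supported at the origin is also the strategy of the uniqueness theorem in [6].

**Lemma 7.** *Let $p,q$ be non-zero Bernstein functions and let $0\le\gamma<1$. Suppose that $(-iu)^{-\gamma}p(-iu)q(iu)$ is null on $(0,\infty)$. If $\gamma>0$, then $p(z)=p(1)z^\gamma$. If $\gamma=0$, then $p(z)=k_p+d_pz$.*

*Proof.* Let $m(u)=(-iu)^{-\gamma}p(-iu)$. This function is locally integrable and of polynomial growth.

If $g\in C_c^\infty(-\infty,0)$, then $I_\gamma g$ vanishes near $[0,\infty)$. So (6) gives $\langle m,g\rangle=\langle p(-iu),I_\gamma g\rangle=0$.

Now let $g\in C_c^\infty(0,\infty)$, and put
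$$w(x)=\int m(u)\tilde g(u)e^{-iux}du,\qquad v(x)=\int q(iu)m(u)\tilde g(u)e^{-iux}du .$$
The hypothesis, applied to $g(\cdot-x)$, gives $v(x)=0$ for $x\ge0$. The Riemann–Lebesgue lemma gives $w(x)\to0$ as $x\to\infty$. Set $w(\infty)=v(\infty)=0$.

Let $W$ be a subordinator with exponent $q$, sent to $\infty$ when killed. Then
$$\mathbf Ew(W_t)=\int m(u)\tilde g(u)e^{-tq(iu)}du,\qquad \frac d{dt}\mathbf Ew(W_t)=-\mathbf Ev(W_t)=0 .$$
Since $W_t\to\infty$ almost surely as $t\to\infty$, we get $\langle m,g\rangle=w(0)=0$.

The tempered distribution $g\mapsto\langle m,g\rangle$ is therefore supported at $0$, so $m$ is a polynomial. As $m(u)=O(|u|^{1-\gamma})$ at infinity, it is constant if $\gamma>0$ and affine if $\gamma=0$. Boundary uniqueness finishes the proof. ∎

## 4. Proof of Theorem 1

Throughout this section we work along an arbitrary good sequence.

### 4.1 The case 0 < β < 1

The function $f_s$ is continuous, smooth near $0$, and vanishes at $\pm\infty$. So (8) applies to it. For $g\in C_c^\infty(0,\infty)$, integration by parts and $\int g'=0$ give
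$$I_\beta g(y)=-\frac1{\Gamma(1+\beta)}\int g'(s)f_s(y)\,ds .$$
For $s$ in the support of $g$, the $f_s$ are uniformly bounded and uniformly $C^2$ near $0$. We may therefore apply $L_*$ under the integral:
$$\langle(-iu)^{-\beta}\psi,g\rangle=-L_*I_\beta g=\frac1{\Gamma(1+\beta)}\int g'(s)\,L_*f_s\,ds .$$
The map $s\mapsto L_*f_s$ is continuous and vanishes at $s=1$. Hence
$$L_*f_s=0\ \text{ for all }s>0\iff(-iu)^{-\beta}\psi(u)\text{ is null on }(0,\infty).\tag{13}$$

*Sufficiency.* Suppose that $L_xf_s=o(h(x))$ for every $s$. Then both sides of (13) hold. Apply Lemma 7 to the Wiener–Hopf factorisation of the possibly killed process $Y$. Its ascending factor is a multiple of $z^\beta$, so $k=\psi(0)=0$.

Lemma 6 now gives $\psi(u)=c\,p(-iu)q(iu)$. A second application of Lemma 7 gives $p(z)=z^\beta$. Thus $\mathrm{Si}(\beta)$ holds.

*Necessity.* Suppose that $\mathrm{Si}(\beta)$ holds. By (12), $(-iu)^{-\beta}\psi(u)=cq(iu)$, which is null on $(0,\infty)$. By (13) and (8), $L_xf_s=o(h(x))$.

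It remains to prove that $\overline\Pi_+\asymp h$. For $g\in C_c^\infty(0,\infty)$ let
$$g_q(y)=\int q(iu)\tilde g(u)e^{iuy}du=k_qg(y)+d_qg'(y)+\int(g(y)-g(y-z))\,\nu_q(dz).$$
This function lies in $\mathcal W$ and vanishes near $(-\infty,0]$. Its Laplace transform is $q(\lambda)$ times that of $g$. The Bernstein function $z^\beta$ has Lévy density
$$n(y)=\frac{\sin\pi\beta}\pi\int_0^\infty e^{-\lambda y}\lambda^\beta d\lambda .$$
By (12) and (6),
$$\int g\,d\Pi_*=-c\langle(-iu)^\beta,g_q\rangle=c\int_0^\infty g_q\,n\,dy=\frac{c\sin\pi\beta}\pi\int_0^\infty\!\!\int_0^\infty g(y)e^{-\lambda y}\lambda^\beta q(\lambda)\,dy\,d\lambda .$$
So $\Pi_*$ has a density on $(0,\infty)$. Since $k=0$, (8) gives, for every $r>0$,
$$\frac{\overline\Pi_+(rx_n)}{h(x_n)}\to\Pi_*(r,\infty)=\frac{c\sin\pi\beta}\pi\int_0^\infty e^{-r\lambda}\lambda^{\beta-1}q(\lambda)\,d\lambda>0.\tag{14}$$
This holds along every good sequence, so $\liminf\overline\Pi_+/h>0$. As $\overline\Pi_+\le h$, part (a) is proved.

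### 4.2 The case β = 1

*Necessity.* By (12), $k=0$ and $\psi(u)=-icu\,q(iu)$. For $g\in C_c^\infty(0,\infty)$,
$$\int g\,d\Pi_*=-\langle\psi,g\rangle=c\langle q(iu),g'\rangle=0 .$$
So $Y$ has no positive jumps. By boundary uniqueness, $\mathbf Ee^{zY_1}=e^{czq(z)}$ for $\Re z\ge0$. Hence $\mathbf EY_1=cq(0)\ge0$. On the other hand,
$$\mathbf EY_1=a_*+\int(y-\chi(y))\,\Pi_*(dy)\le a_* .$$
Thus $\overline\Pi_+(x_n)/h(x_n)\to0$ and $A(x_n)/(x_nh(x_n))\to a_*\ge0$, as required.

*Sufficiency.* Apply the condition in (b) at the points $rx_n$, for each fixed $r>0$. This gives $\Pi_*(0,\infty]=0$ and
$$0\le L_*[r\chi(\cdot/r)]=a_*-\int_1^r\Pi_*[-\infty,-y)\,dy\qquad(r\ge1).$$
Letting $r\to\infty$ shows that $k=0$ and that $Y_1$ has a finite mean $m_*\ge0$. Therefore $\psi(u)=-iu\,q_1(iu)$, where
$$q_1(z)=m_*+\tfrac12\sigma_*^2z+\int_0^\infty(1-e^{-zy})\,\Pi_*(-\infty,-y)\,dy .$$

Lemma 6 gives $\psi(u)=c\,p(-iu)q(iu)$. Since $\psi$ is null on $(0,\infty)$, Lemma 7 gives $p(z)=k_p+d_pz$. By boundary uniqueness,
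$$c(k_p-d_pz)q(z)=-zq_1(z)\le0\qquad(z>0).$$
Taking $z$ small forces $k_p=0$. So $p(z)=z$, which proves (b).

### 4.3 The case β = 0

Consider the following property of the limit:
$$\Pi_*(0,\infty)=0,\qquad\sigma_*=0,\qquad\int|\chi|\,d\Pi_*<\infty,\qquad d_*:=a_*-\int\chi\,d\Pi_*\le0.\tag{15}$$
Mass at $+\infty$ is allowed here. If (15) holds, then $\psi(u)=q_1(iu)$ for a Bernstein function $q_1$.

*Necessity.* If $p\equiv1$, then (10) reads $\psi(u)=c(q(iu)+\mathcal F\mu(u))$. Pair this with functions in $C_c^\infty(\mathbb R\setminus\{0\})$. We find that, on $\mathbb R\setminus\{0\}$, the measure $\Pi_*+c\mu$ is the reflection of $c\nu_q$. Since $\mu\ge0$, the first and third assertions of (15) follow.

Consequently $\psi(u)=\frac12\sigma_*^2u^2-id_*u+o(u)$ as $u\to\infty$. Also $\psi(u)=icd_qu+o(u)$. Comparing the two gives the rest of (15).

The only discontinuity of $b$ is at $1$, which $\Pi_*$ does not charge. By (8),
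$$\frac{\Pi(x_n,2x_n]}{h(x_n)}\to0,\qquad \frac{L_{x_n}b}{h(x_n)}\to d_*+\int_{[-1,0)}y(1+y)\,\Pi_*(dy)\le0 .$$

*Sufficiency.* Assume the condition in (c). If the regime is small scale and $h(x)\not\to\infty$, then $\varphi$ is bounded by Lemma 5, and $\mathrm{Si}(0)$ holds. So at small scale we may assume that $h(x)\to\infty$.

*Step 1: the defect $\mu$ vanishes.* Put $\eta(x)=\sup_{y\ge x}\Pi(y,y+x]$. Since $\Pi(y,y+x]\le\Pi(y,2y]$ for $y\ge x$, the hypothesis and (5) give $\eta(x)=o(h(x))$. At small scale we use here that the range $y\ge\delta$ contributes at most $\overline\Pi_+(\delta)=o(h(x))$, for each fixed $\delta>0$.

Fix $K>1$ and let $z=\inf\{w:\hat V(w)>K\hat V(x)\}\in[x,\infty]$. For $y\ge x$, split the integral in
$$\nu(y,y+x]=\int\Pi(y+w,\,y+w+x]\,\hat V(dw),$$
which is (4), at $w=z$.

By (5), the part $w<z$ is at most
$$K\hat V(x)\eta(x)\le CK\varphi(1/x)\,\eta(x)/h(x).$$
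If $z<\infty$, Fubini's theorem and $\hat V[w,w+x]\le\hat V(x)$ bound the part $w\ge z$ by
$$\hat V(x)\overline\Pi_+(z)\le K^{-1}\hat V(z)h(z)\le CK^{-1}\varphi(1/z)\le CK^{-1}\varphi(1/x).$$
Taking the limit in $x$ and then letting $K\to\infty$ proves (11). By Lemma 6, $\psi(u)=c\,p(-iu)q(iu)$.

*Step 2: the limit satisfies (15).* The hypothesis at the points $rx_n$ gives $\Pi_*(0,\infty)=0$. By (8), it then gives $L_*[b(\cdot/r)]\le0$ for all $r>0$.

For $r\le1$, the function $rb(y/r)-\chi(y)$ equals $y^2/r$ on $[-r,0)$ and $|\chi(y)|$ on $[-\infty,-r)$. Hence
$$0\ge rL_*[b(\cdot/r)]\ge a_*-\Pi_*\{+\infty\}+\frac{\sigma_*^2}r+\int_{[-\infty,-r)}|\chi|\,d\Pi_* .$$
Letting $r\downarrow0$ gives (15).

*Step 3: conclusion.* Now $\psi(u)=q_1(iu)$ is null on $(0,\infty)$. By Step 1 and Lemma 7, $p(z)=k_p+d_pz$. By boundary uniqueness,
$$c(k_p-d_pz)q(z)=q_1(z)\ge0\qquad(z>0).$$
Taking $z$ large forces $d_p=0$. So $p\equiv1$, and Theorem 1 is proved. ∎

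## 5. Proof of Theorem 2

For a process with exponent (12), the positivity probabilities determine the descending factor up to a constant. We show this by a contour rotation, a device also used for processes with completely monotone jumps [10].

**Lemma 8.** *Let $Y$ be a Lévy process with exponent $c(-iu)^\beta q(iu)$, where $c>0$, $0<\beta\le1$, and $q$ is a Bernstein function with $q(1)=1$. If $\mathbf P(Y_t>0)=\rho$ for almost every $t>0$, then $\rho>0$ and $q(\lambda)=\lambda^{\beta/\rho-\beta}$.*

*Proof.* By Lemma 5 the exponent is unbounded, so $Y$ is not compound Poisson. Hence [1, Proposition I.15]
$$\mathbf P(Y_t=0)=0\quad\text{for almost every }t.\tag{16}$$
This step does not use the hypothesis on $\mathbf P(Y_t>0)$.

Put $F(z)=cz^\beta q(z)$. On $(0,\infty)$ we have $\beta\le\lambda F'(\lambda)/F(\lambda)\le1+\beta$. So $\ell(w)=\log F^{-1}(e^w)$ is defined on $\mathbb R$, and $\ell'$ is continuous, positive and bounded. It suffices to prove that $\ell'\equiv\rho/\beta$.

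Let $T$ be an independent exponential time of rate $s=e^v$, where $v\in\mathbb R$. Then $\mathbf P(Y_T>0)=\rho$.

*The case $\beta=1$.* As in §4.2, $Y$ has no positive jumps and its Laplace exponent is $F$. With $\Phi=F^{-1}$, the $s$-resolvent has density $\Phi'(s)e^{-\Phi(s)y}$ on $(0,\infty)$. See [11, Corollary 8.9]; for a pure drift this is immediate. Therefore $\rho=s\Phi'(s)/\Phi(s)=\ell'(v)$.

*The case $\beta<1$.* Define
$$G(z)=\frac s{s+e^{-i\pi\beta}F(z)} .$$
For $u>0$ we have $G(iu)=\mathbf Ee^{iuY_T}$. The bound $|\arg q(z)|\le|\arg z|$ shows that, in the first quadrant,
$$-\tfrac\pi2(1+\beta)\le\arg\big(e^{-i\pi\beta}F(z)\big)\le\tfrac\pi2(1-\beta).$$
So $G$ is bounded and holomorphic in that quadrant, and continuous on its closure.

We have $G(0)=1$. For $0\le\theta<\pi/2$ we also have $G(Re^{i\theta})\to0$ as $R\to\infty$, because $|F(Re^{i\theta})|\ge cR^\beta q(R\cos\theta)$. Cauchy's theorem for $G(z)/z$ on a quarter annulus, with bounded convergence on the two arcs, gives
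$$\int_\varepsilon^R G(iu)\frac{du}u-\int_\varepsilon^RG(\lambda)\frac{d\lambda}\lambda\to-\frac{i\pi}2\qquad(\varepsilon\to0,\ R\to\infty).$$
By (16) and the Gil-Pelaez inversion formula,
$$\rho=\frac12+\lim_{\varepsilon\to0,\,R\to\infty}\frac1\pi\int_\varepsilon^R\Im G(iu)\frac{du}u=\frac1\pi\int_0^\infty\Im G(\lambda)\frac{d\lambda}\lambda .$$
Substituting $F(\lambda)=e^w$, we obtain
$$\rho=\int_{\mathbb R}\Lambda(v-w)\ell'(w)\,dw\quad\text{for all }v,\qquad\Lambda(w)=\frac{\sin\pi\beta}{2\pi(\cosh w+\cos\pi\beta)} .$$

The kernel $\Lambda$ has the classical Fourier transform $\sinh(\pi\beta\zeta)/\sinh(\pi\zeta)$. This equals $\beta$ at $\zeta=0$ and has no real zero. Thus $\Lambda*(\ell'-\rho/\beta)=0$. By Wiener's theorem the translates of $\Lambda$ span a dense subspace of $L^1$. Since $\ell'$ is bounded and continuous, $\ell'\equiv\rho/\beta$. ∎

**Proof of Theorem 2.** Since $\beta>0$, Lemma 5 shows that $h(x)\to0$ at large scale and $h(x)\to\infty$ at small scale. So $t=1/h(x)$ tends to the limit prescribed by the regime. Along every good sequence, (9), (12) and (16) hold.

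*(1) ⇒ (2).* By (9), (16) and bounded convergence, for every fixed $t>0$,
$$\int_0^t\mathbf P(Y_s>0)\,ds=\lim_n\int_0^t\mathbf P(X_{s/h(x_n)}>0)\,ds=\rho t .$$
By Lemma 8, $\rho>0$ and $q(\lambda)=\lambda^{\hat\beta}$ with $\hat\beta=\beta/\rho-\beta$. This is the same for every good sequence, so $-X$ satisfies $\mathrm{Si}(\hat\beta)$.

*(2) ⇒ (3).* Every limit has exponent $c(-iu)^\beta(iu)^{\hat\beta}$, and (7) determines $c$. This is a strictly stable exponent with index $\alpha=\beta+\hat\beta$ and positivity parameter $\beta/\alpha$. By (9), $X_{1/h(x)}/x$ converges in law to the corresponding variable.

The function $h$ is continuous and positive. So for all large $t$ we may choose $N(t)\ge1$ with $h(N(t))=1/t$, and then $N(t)\to\infty$. At small scale choose $N(t)\le1$ in the same way, and then $N(t)\to0$. This gives (3).

*(3) ⇒ (1).* The limit law has no atom at $0$, so $\mathbf P(X_t>0)$ converges.

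Finally let $\beta<1$. If (2) holds, (14) shows that $\overline\Pi_+$ varies regularly with index $-(\beta+\hat\beta)$. Conversely, suppose that $\overline\Pi_+$ varies regularly with index $-\alpha$. The right side of (14) is then a positive multiple of $r^{-\alpha}$. It tends to $0$ as $r\to\infty$, so $\alpha>0$. Uniqueness of Laplace transforms gives $q(\lambda)=\lambda^{\alpha-\beta}$ for every good sequence, which is (2). ∎

**Proof of Corollary 3.** By Rogozin [14], the tail of $\tau$ varies regularly with index $-\rho$ if and only if the walk satisfies Spitzer's condition with parameter $\rho$. Both Spitzer's condition and attraction without centring are the same for the walk and for its Poissonised version. So Theorem 2 gives the "only if" part. The "if" part is Rogozin's theorem. ∎

**Remark.** Take $\beta=1$ and $\hat\beta=0$ in Theorem 2. Every limit is then a positive drift, so $A(x)/(xh(x))\to1$ and $\overline\Pi_\pm=o(h)$. Hence $A(x)/(x\mathbf P(|\xi|>x))\to\infty$ whenever $Z$ is relatively stable and the descending renewal function varies slowly. This answers the question in [20, Remark 1.1].

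## 6. Proof of Corollary 4

For a function $t\ge0$ on $(0,\infty)$ put
$$\mathcal Kt(y)=\int_0^\infty K(y,z)t(z)\,dz,\qquad K(y,z)=\frac{\sin\pi\beta}\pi\,\frac{(z/y)^\beta}{y+z}.$$
Relation (3) reads $\overline\Pi_+\sim\mathcal K\overline\Pi_-$.

Both statements of the corollary imply $\overline\Pi_-=O(\overline\Pi_+)$. For $\mathrm{Si}(\beta)$ this follows from $\overline\Pi_+\asymp h$. For (3), restrict the integral to $r\le1$. So we may assume this bound. With $\omega(y)=y^{-a_1}+y^{-a_2}$, we then have
$$\overline\Pi_\pm(xy)/\overline\Pi_+(x)\le C\omega(y)\qquad(x\ge1,\ y>0).$$
For $xy<1$ this uses $\overline\Pi_\pm\le1$ and $\overline\Pi_+(x)\ge x^{-a_2}/C$. Also $\mathcal K\omega\le C\omega$, because $\beta<a_i<1+\beta$.

By Helly's theorem it suffices to consider sequences $x_n\to\infty$ along which $\overline\Pi_\pm(x_ny)/\overline\Pi_+(x_n)\to t_\pm(y)$ for all $y>0$. Put $D=\mathcal Kt_--t_+$. By dominated convergence, (3) holds if and only if $D\equiv0$ for every such sequence.

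Let $\epsilon=0$ if $a_2<1$, and $\epsilon=1$ if $a_1>1$. Put
$$j_s(y)=(s-y)^{\beta-1}\mathbf 1_{\{y<s\}}-\epsilon s^{\beta-1}.$$
By scaling,
$$\int_0^\infty|j_s(\pm y)|\,\omega(y)\,dy\le C(s^{\beta-a_1}+s^{\beta-a_2}),\tag{17}$$
and both exponents lie in $(-1,0)$.

We have $f_s'-\epsilon f_s'(0)=-\beta(j_s-j_1)$. Integrate by parts, using $\mathbf E\xi=0$ when $\epsilon=1$, and pass to the limit:
$$\frac{L_{x_n}f_s}{\overline\Pi_+(x_n)}\to\beta\big(J(s)-J(1)\big),\qquad J(s)=\int_0^\infty\big(j_s(-y)t_-(y)-j_s(y)t_+(y)\big)dy .$$
By (17), $J(s)\to0$ as $s\to\infty$. So, by Theorem 1(a), $\mathrm{Si}(\beta)$ holds if and only if $J\equiv0$ for every such sequence.

The beta integrals
$$\int_0^\infty K(y,z)\,dy=1,\qquad\int_0^s(s-y)^{\beta-1}K(y,z)\,dy=(s+z)^{\beta-1}$$
give $j_s(-z)=\int_0^\infty j_s(y)K(y,z)\,dy$. Hence $J(s)=\int_0^\infty j_s(y)D(y)\,dy$. In particular $D\equiv0$ implies $J\equiv0$.

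Conversely, by (17) and Fubini's theorem,
$$\int_0^\infty e^{-\lambda s}J(s)\,ds=\Gamma(\beta)\lambda^{-\beta}\int_0^\infty(e^{-\lambda y}-\epsilon)D(y)\,dy .$$
If $J\equiv0$, the last integral vanishes for all $\lambda>0$. Differentiating in $\lambda$ and using uniqueness of Laplace transforms gives $D=0$ almost everywhere. Since $\mathcal Kt_-$ is continuous and $t_+$ is monotone, $D\equiv0$. ∎
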